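\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title{An addition theorem for $K(\pi,1)$ arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\B$ be a fiber-type arrangement and let $H$ be any further hyperplane. We show that adding $H$ extends the fundamental group of the complement by a free group, and that $\B\cup\{H\}$ is $K(\pi,1)$ if and only if the lifts of $H$ to the universal cover of the complement of $\B$ are acyclic. The same holds for any $K(\pi,1)$ arrangement $\B$ when $H$ lies between two consecutive modular flats. This is a counterpart for asphericity of Terao's addition theorem for freeness, with a converse. The proof trades a projection that is not a fibration for a bundle in the opposite direction. We deduce a combinatorial test for asphericity and an operation on $K(\pi,1)$ arrangements that raises the rank. These produce $K(\pi,1)$ arrangements without nontrivial modular flats in every rank greater than two. We also construct $K(\pi,1)$ amalgams over a flat that is modular on neither side.
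\end{abstract}

\section{Introduction}

Let $\A$ be a finite set of linear hyperplanes in $\C^\ell$, with complement $M(\A)$. The \emph{flats} of $\A$ are the intersections of its hyperplanes, ordered by reverse inclusion and ranked by codimension. For a flat $X$, the \emph{localization} $\A_X$ consists of the hyperplanes containing $X$, and is regarded as an arrangement in $\C^\ell/X$. For $H\in\A$, the \emph{restriction} $\A^H$ is the arrangement cut out on $H$ by the other hyperplanes. Arrangements are assumed essential, that is, of rank $\ell$. We call $\A$ a \emph{$K(\pi,1)$ arrangement} if $M(\A)$ is aspherical.

A flat $X$ is \emph{modular} if $X+Y$ is a flat for every flat $Y$. Flats of rank $0$, $1$ and $\ell$ are always modular, and we call them trivial. A \emph{copoint} is a flat of rank $\ell-1$. An arrangement is \emph{supersolvable}, or \emph{fiber-type}, if it has a maximal chain of modular flats.

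If $X$ is modular, then $M(\A)\to M(\A_X)$ is a fiber bundle. This is due to Terao \cite{T2} for copoints and to Paris \cite{P} in general. Falk and Proudfoot \cite{FP} identified the fiber, showed that generalized parallel connections are pullbacks of these bundles, and used them to recognize $K(\pi,1)$ arrangements of high rank. The other main sources of such arrangements are simplicial arrangements \cite{D} and complex reflection arrangements \cite{Be}. There are also curvature tests for real arrangements: Falk's weight test in rank three \cite{F}, and its recent extension by Goldman and Huang to affine arrangements with prescribed local types \cite{GH}. In the other direction there are the obstructions of Falk and Randell \cite{FR1}, Yoshinaga \cite{Y} and M\"ucksch \cite{M}. M\"ucksch's obstruction disproves the conjecture, discussed in \cite{FP}, that factored arrangements are $K(\pi,1)$.

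For freeness the basic inductive tool is Terao's addition theorem \cite{T1}: if $\A-\{H\}$ and $\A^H$ are free, and the exponents of the second are among those of the first, then $\A$ is free. To our knowledge nothing comparable has been available for asphericity. A single new hyperplane usually destroys the bundle structure of a fiber-type arrangement, and the result may or may not be $K(\pi,1)$. Our main theorem says exactly when it is. A space is \emph{acyclic} if it has the integral homology of a point.

\begin{theorem}\label{main}
Let $\B$ be a $K(\pi,1)$ arrangement with modular flats $X<Y$ of consecutive ranks, and let $H\notin\B$ be a hyperplane that contains $Y$ but not $X$. Put $\A=\B\cup\{H\}$ and $D=H\cap M(\B)=M(\A^H)$. Let $\widetilde D$ be the covering of $D$ corresponding to the kernel of $\pi_1D\to\pi_1M(\B)$.
\begin{enumerate}
\item[\rm(i)] The kernel of $\pi_1M(\A)\to\pi_1M(\B)$ is a free group.
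\item[\rm(ii)] The arrangement $\A$ is $K(\pi,1)$ if and only if $\widetilde D$ is acyclic.
\end{enumerate}
In particular, $\A$ is $K(\pi,1)$ if $\A^H$ is $K(\pi,1)$ and $\pi_1M(\A^H)\to\pi_1M(\B)$ is injective.
\end{theorem}

When $\B$ is supersolvable, \emph{every} hyperplane $H\notin\B$ satisfies the hypothesis: take for $Y$ the first member of a modular chain that lies in $H$. No real structure is needed. Thus the $K(\pi,1)$ problem for an arbitrary one-hyperplane extension of a fiber-type arrangement reduces to a question about its restriction, which has smaller rank. In rank three the answer is that $\A$ is $K(\pi,1)$ if and only if its group contains no copy of $\Z^4$ (Corollary~\ref{rank3}). In this class the classical obstruction of \cite{FR1} is therefore the only one.

The difficulty in (ii) is to pass from homology to homotopy. Let $W$ be the preimage of $M(\A)$ in the universal cover of $M(\B)$. The Thom isomorphism computes the homology of $W$ from that of $\widetilde D$. But $W$ resembles the complement of a family of ribbon disks in a ball, and the asphericity of such complements is a well-known case of Whitehead's problem. We get around this in Section~\ref{graphs} by mapping a covering of $M(\A)$ to a space that fibers over the \emph{fiber} of the original bundle. The argument rests on the planarity of a surface whose group is generated by loops around cusps. This is a geometric form of the free bases of Cohen and Lyndon \cite{CL}.

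The same proof allows any number of points to move in the fiber, and so gives an operation that raises the rank and preserves asphericity (Theorem~\ref{raise}). In Section~\ref{addition} we also derive two usable tests. One depends only on the intersection lattice. The other applies to mirrors of symmetries, and recovers the main family of examples in \cite{FP} without the weight test. Section~\ref{amalgams} gives a substitute for the pullback theorem of \cite{FP} when the common flat is modular on neither side. Section~\ref{examples} then proves the following.

\begin{theorem}\label{exthm}
In every rank $\ell\geq3$ there are infinitely many $K(\pi,1)$ arrangements with no nontrivial modular flat. In rank five there are such arrangements that are, moreover, unions of two proper localizations.
\end{theorem}

These examples admit no nontrivial modular fibration, and they contain the relations $y=\zeta x$ for non-real roots of unity $\zeta$. Those in the second statement have no analogue among graphic arrangements, where a chordal graph that is not complete always splits along a clique. Generalized parallel connections have also been used to build free arrangements \cite{Ts}, and parallel connections appear in the recent construction of non-supersolvable arrangements with Koszul Orlik--Solomon algebra \cite{LLM}.

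We do not prove an addition theorem for arbitrary $\B$, and the criterion in (ii) is not an algorithm. Ziegler's problem from \cite{FP} is not addressed here.

\section{Graphs of maps and punctured planes}\label{graphs}

In this section we prove a purely topological statement. Fix a nonempty finite set $P\subset\C$ and an integer $q\geq1$. Put $F=\C-P$, and let $F_q$ be the space of $q$-tuples of distinct points of $F$. By \cite{FN}, $F_q$ is aspherical and the coordinate projections $F_{q+1}\to F$ and $F_q\to F$ are fiber bundles.

Let $N$ be a contractible smooth manifold, and let $f:N\to\C$ be a smooth map having every point of $P$ as a regular value. We study
\[
E(f)=\{(x,y)\in N\times F_q \mid y_i\neq f(x)\text{ for all }i\}.
\]
Write $Z=f^{-1}(P)$ and $N^\circ=N-Z$. Since $Z$ is a closed submanifold of codimension two, $N^\circ$ is connected, and $\pi_1N^\circ$ is normally generated by the meridians of the components of $Z$. The part $E^\circ(f)$ of $E(f)$ over $N^\circ$ is the pullback of the bundle $F_{q+1}\to F$. The part over $Z$ is $Z\times F_q$. So $E(f)\to N$ is not a bundle unless $Z$ is empty.

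Let $K$ and $R$ be the image and the kernel of $f_*:\pi_1N^\circ\to\pi_1F$.

\begin{lemma}\label{surface}
The map $f$ factors as $N\xrightarrow{h}S\xrightarrow{g}\C$, where $S$ is a contractible surface, $h$ is smooth, $g$ is a local diffeomorphism, and $S^\circ=g^{-1}(F)$ is the covering of $F$ corresponding to $K$.
\end{lemma}

\begin{proof}
Let $S^\circ$ be that covering, and lift $f$ to $h:N^\circ\to S^\circ$. Let $Q$ be a component of $Z$, with $f(Q)=b$, and let $\Delta$ be a small disk about $b$. A thin punctured tubular neighborhood of $Q$ is connected, so $h$ maps it into one component of the preimage of $\Delta-\{b\}$. A meridian of $Q$ lifts to a closed loop, so this component covers $\Delta-\{b\}$ with degree one.

Fill in the puncture of each component that arises in this way, and call the result $S$. The covering map extends to a local diffeomorphism $g$, and $h$ extends over $Z$. The group $\pi_1S^\circ=K$ is normally generated by the images of the meridians of $Z$, and these die in $S$. Hence $S$ is simply connected. It is not compact, since it admits a local diffeomorphism to $\C$. So it is a plane.
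\end{proof}

The map $g$ satisfies the same hypotheses as $f$, and $h$ induces a map
\[
\phi:E(f)\to E(g),\qquad \phi(x,y)=(h(x),y).
\]
The advantage of $E(g)$ is that its other projection is a bundle.

\begin{lemma}\label{swap}
The projection $E(g)\to F_q$ is a fiber bundle whose fiber is a plane with a closed discrete set removed. Hence $E(g)$ is aspherical, and the kernel of $\pi_1E(g)\to\pi_1F_q$ is free.
\end{lemma}

\begin{proof}
The fiber over $y$ is $S-g^{-1}\{y_1,\dots,y_q\}$. Choose disjoint closed disks in $F$ about the points $y_i$. For $y'$ near $y$, choose a homeomorphism of $F$ that is supported in these disks, depends continuously on $y'$, and carries $y$ to $y'$. The disks are evenly covered by $S^\circ$, so these homeomorphisms lift to $S^\circ$. The lifts are the identity near $S-S^\circ$, so they extend to $S$ and trivialize $E(g)$ near $y$. The rest follows from the homotopy sequence.
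\end{proof}

\begin{lemma}\label{pione}
The map $\phi$ induces an isomorphism of fundamental groups.
\end{lemma}

\begin{proof}
Let $c=\max\{|b| : b\in P\}$. The formula $y_i=|f(x)|+c+i$ defines a section $s$ of $E(f)\to N$. The same formula defines a section of $E(g)\to S$, and $\phi$ carries one section to the other. Let $\Phi$ be the common fiber of the bundles $E^\circ(f)\to N^\circ$ and $E^\circ(g)\to S^\circ$. It is connected, and the sections give
\[
\pi_1E^\circ(f)=\pi_1\Phi\rtimes\pi_1N^\circ,\qquad
\pi_1E^\circ(g)=\pi_1\Phi\rtimes K .
\]
In the first product, $\pi_1N^\circ$ acts through its quotient $K$.

The group $\pi_1E(f)$ is obtained from $\pi_1E^\circ(f)$ by killing a meridian of each component of $Z\times F_q$. We may take these to be the images under $s$ of the meridians of $Z$. Killing them amounts to killing the whole factor $\pi_1N^\circ$. Thus $\pi_1E(f)$ is the quotient of $\pi_1\Phi$ by the relations $k\cdot w=w$, for $k\in K$ and $w\in\pi_1\Phi$. The same argument gives the same description of $\pi_1E(g)$.
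\end{proof}

\begin{theorem}\label{top}
The kernel of $\pi_1E(f)\to\pi_1F_q$ is free. The space $E(f)$ is aspherical if and only if the covering $\widetilde N^\circ$ of $N^\circ$ corresponding to $R$ is acyclic.
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas~\ref{swap} and~\ref{pione}.

Suppose that $E(f)$ is aspherical. Let $\widetilde F_q$ be the universal cover of $F_q$, and let $W$ be the preimage of $E(f)$ in the contractible manifold $N\times\widetilde F_q$. The complement of $W$ is the disjoint union of the closed, co-oriented, codimension-two submanifolds
\[
\Gamma_i=\{(x,\tilde y)\mid y_i=f(x)\},\qquad 1\leq i\leq q .
\]
Now $\Gamma_i$ is the pullback, along $N^\circ\to F$, of the bundle $\widetilde F_q\to F$ given by $y_i$. That bundle has contractible total space. So $\Gamma_i$ is the homotopy fiber of $N^\circ\to F$, and each of its components is homotopy equivalent to $\widetilde N^\circ$. The Thom isomorphism gives
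\[
H_{k+1}(W)\cong\bigoplus_i H_k(\Gamma_i)\qquad(k\geq0).
\]
The space $W$ is aspherical, and its fundamental group is free by the first assertion. Hence $H_{k+1}(W)=0$ for $k\geq1$, and $\widetilde N^\circ$ is acyclic.

Conversely, suppose that $\widetilde N^\circ$ is acyclic. Call a map \emph{acyclic} if it induces isomorphisms in homology for all local coefficient systems on its target. By the Serre spectral sequence, a map with acyclic homotopy fiber is acyclic. By Lemmas~\ref{swap} and~\ref{pione} and Whitehead's theorem, it suffices to prove that $\phi$ is acyclic.

The homotopy fiber of $h:N^\circ\to S^\circ$ is $\widetilde N^\circ$. The map $E^\circ(f)\to E^\circ(g)$ is the pullback of $h$ along a bundle, so it has the same homotopy fiber. Thus both maps are acyclic. Since $N$ and $S$ are contractible and $h$ is transverse to $S-S^\circ$, the Thom isomorphism shows that $h$ induces
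\[
H_k(Z)\cong H_{k+1}(N^\circ)\cong H_{k+1}(S^\circ)\cong H_k(S-S^\circ)
\qquad(k\geq0).
\]
Therefore $Q_p=h^{-1}(p)$ is acyclic, and in particular connected, for every $p\in S-S^\circ$.

Choose disjoint open disks $\Delta_p$ about these points, each mapped diffeomorphically by $g$ onto a small round disk centered at a point of $P$. Let $t$ be the coordinate on $\Delta_p$ centered at $p$. Choose a tubular neighborhood $T_p$ of $Q_p$ of the form
\[
T_p=\{(x,t)\in Q_p\times\Delta_p\mid |t|<\epsilon(x)\},
\]
on which $h(x,t)=t$. For $0<r\leq1$ there are radial homeomorphisms $\rho_r$ of $\C$, depending continuously on $r$, that fix $P$, multiply $t$ by $r$ on $g(\Delta_p)$, and satisfy $\rho_1=\mathrm{id}$. Applying them simultaneously to $t$ and to the points $y_i$ shows that the inclusion
\[
E(f)|_{T_p}\subseteq Q_p\times E(g)|_{\Delta_p}
\]
is a homotopy equivalence. The same holds over $T_p-Q_p$ and $\Delta_p-\{p\}$. Since $Q_p$ is acyclic, the two maps
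\[
E(f)|_{T_p}\to E(g)|_{\Delta_p},\qquad
E(f)|_{T_p-Q_p}\to E(g)|_{\Delta_p-\{p\}}
\]
are acyclic.

Now compare the Mayer--Vietoris sequences, with local coefficients, for the parts of $E(f)$ over $N^\circ$ and $\bigsqcup T_p$ and the parts of $E(g)$ over $S^\circ$ and $\bigsqcup\Delta_p$. The five lemma shows that $\phi$ is acyclic.
\end{proof}

\section{Modular copoints and addition}\label{addition}

We first treat the case in which $X$ is a modular copoint of $\B$ and $H\not\supseteq X$. Choose coordinates $(x,y)\in\C^{\ell-1}\times\C$ with $X=\{x=0\}$, and put $\CC=\B_X$. The hyperplanes of $\B-\CC$ have equations $y=b_j(x)$, for $1\leq j\leq n$. Modularity of $X$ says that every difference $b_i-b_j$ with $i\neq j$ defines a hyperplane of $\CC$. The new hyperplane $H$ has an equation $y=a(x)$, and we assume nothing about the differences $a-b_j$.

For $q\geq1$, let $\A_q$ be the arrangement in $\C^{\ell-1}\times\C^q$ consisting of the hyperplanes of $\CC$ and the hyperplanes
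\[
y_i=b_j(x),\qquad y_i=a(x),\qquad y_i=y_k\quad(i\neq k).
\]
Thus $\A_1=\A$, and $\A_q$ has rank $\ell+q-1$. We keep the notation $D$ and $\widetilde D$ of Theorem~\ref{main}.

\begin{theorem}\label{raise}
Suppose that $\B$ is $K(\pi,1)$. Then the kernel of $\pi_1M(\A)\to\pi_1M(\B)$ is free, and the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\widetilde D$ is acyclic;
\item[\rm(b)] $\A_q$ is $K(\pi,1)$ for some $q\geq1$;
\item[\rm(c)] $\A_q$ is $K(\pi,1)$ for all $q\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bundle $M(\B)\to M(\CC)$ has a section, so $M(\CC)$ is aspherical. Let $N$ be its universal cover. The functions $b_j$ define a map from $N$ to the space of $n$ distinct points of $\C$. Since $N$ is contractible, isotopy extension provides diffeomorphisms $\theta_x$ of $\C$, depending smoothly on $x\in N$, with $\theta_x(b_j(x))=j$.

Put $P=\{1,\dots,n\}$ and $f(x)=\theta_x(a(x))$. At a point where $a=b_j$, the differential of $f$ is $d\theta_x\circ d(a-b_j)$. This is onto, because $a-b_j$ is a nonzero linear form. So the points of $P$ are regular values of $f$.

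Applying $\theta_x$ to the $y$-coordinates identifies the pullbacks to $N$ of $M(\B)$, $M(\A_q)$ and $D$ with $N\times F$, $E(f)$ and $N^\circ$. These are coverings, all with deck group $\pi_1M(\CC)$. Under these identifications the inclusion $D\subset M(\B)$ becomes the graph of $f$, so $\widetilde D=\widetilde N^\circ$. For $q=1$, the kernel of $\pi_1M(\A)\to\pi_1M(\B)$ is the kernel of $\pi_1E(f)\to\pi_1F$. All the assertions now follow from Theorem~\ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A localization of a $K(\pi,1)$ arrangement is $K(\pi,1)$, by an observation of Oka (see \cite[Lemma 5.1]{M}). So Theorem~\ref{raise} applies to $\B_Y$, its modular copoint $X/Y$, and the hyperplane $H/Y$.

By \cite{P}, the projection $M(\B)\to M(\B_Y)$ is a fiber bundle. The spaces $M(\A)$ and $D$ are the preimages of the corresponding spaces for $\B_Y$. Hence the homotopy fibers of the inclusions $M(\A)\subset M(\B)$ and $D\subset M(\B)$ do not change when $\B$ is replaced by $\B_Y$.

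Since $M(\B)$ is aspherical, these homotopy fibers are the preimages of $M(\A)$ and $D$ in its universal cover. The first is aspherical exactly when $M(\A)$ is, and its fundamental group is the kernel in (i). The components of the second are copies of $\widetilde D$. The theorem follows.
\end{proof}

\begin{corollary}
If $\A-\{H\}$ is supersolvable for some $H\in\A$, then $\pi_1M(\A)$ is an iterated extension of free groups, whether or not $\A$ is $K(\pi,1)$. In particular it is torsion-free.
\end{corollary}

\begin{proof}
The group of a supersolvable arrangement is such an extension. If $\A-\{H\}$ has the same rank as $\A$, apply Theorem~\ref{main}(i). Otherwise adding $H$ multiplies the group by $\Z$.
\end{proof}

\begin{remark}
M\"ucksch asks whether every restriction of a $K(\pi,1)$ arrangement is $K(\pi,1)$ \cite[Problem 1.5]{M}. For the hyperplane $H$ of Theorem~\ref{main} we obtain an affirmative answer in every rank, provided $\pi_1M(\A^H)$ has no nontrivial perfect normal subgroup. Indeed $\pi_1\widetilde D$ is such a subgroup, and a simply connected acyclic manifold is contractible.
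\end{remark}

We next give two ways to verify the condition of Theorem~\ref{main}. Let $\mathcal S$ be supersolvable and $H\notin\mathcal S$. Say that $H$ is \emph{compatible} with $\mathcal S$ if some maximal chain of flats of $\mathcal S$ is modular both in $\mathcal S$ and in $\mathcal S\cup\{H\}$.

\begin{corollary}\label{comb}
In Theorem~\ref{main}, suppose that $\B$ contains a supersolvable arrangement $\mathcal S$ of rank $\ell$ such that $H$ is compatible with $\mathcal S$, and $\mathcal S$ and $\B$ cut out the same arrangement on $H$. Then $\A$ is $K(\pi,1)$.
\end{corollary}

\begin{proof}
We have $D=H\cap M(\mathcal S)$. Let $X'<Y'$ be the consecutive members of the chain with $H\supseteq Y'$ and $H\not\supseteq X'$. By compatibility, $H/Y'$ meets $M(\mathcal S_{Y'})$ in a section of the bundle $M(\mathcal S_{Y'})\to M(\mathcal S_{X'})$. A section is aspherical and $\pi_1$-injective.

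As in the last proof, these two properties pass to its preimage $D$ in $M(\mathcal S)$. The map $\pi_1D\to\pi_1M(\mathcal S)$ factors through $\pi_1M(\B)$, so $\widetilde D$ is contractible.
\end{proof}

The hypotheses of Corollary~\ref{comb} are combinatorial when $\B$ is supersolvable. The point is that $\mathcal S$ and $\B$ may use different modular chains.

\begin{corollary}\label{mirror}
In Theorem~\ref{main}, suppose that $\A^H$ is supersolvable, and that $H$ is the mirror of a reflection of prime order $p$ preserving $\B$. Then $\A$ is $K(\pi,1)$.
\end{corollary}

\begin{proof}
The reflection acts on $M(\B)$ with fixed set $D$. Lift it to the universal cover so that it fixes a point. The lift has order $p$, and its fixed set is a union of copies of $\widetilde D$. By Smith theory this fixed set is $\Z/p$-acyclic. So $\pi_1\widetilde D$ has no quotient of order $p$.

The group $\pi_1D$ is finitely generated and residually torsion-free nilpotent \cite{FR2}, hence residually a finite $p$-group. Every nontrivial subgroup of such a group has a quotient of order $p$. Thus $\pi_1\widetilde D=1$, and $\widetilde D$ is contractible.
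\end{proof}

For example, let $\A$ consist of all the hyperplanes $x_i=\pm x_j$ together with $x_i=0$ for $i\geq3$. Deleting $H=\{x_1=-x_2\}$ leaves a supersolvable arrangement that is invariant under the reflection in $H$, and $\A^H$ has type $B_{\ell-1}$. So $\A$ is $K(\pi,1)$, as was proved in \cite{FP} by other means.

In rank three the criterion can be read off from the fundamental group.

\begin{corollary}\label{rank3}
Let $\B$ be supersolvable of rank three, and let $\A=\B\cup\{H\}$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\A$ is $K(\pi,1)$;
\item[\rm(b)] $\pi_1M(\A^H)\to\pi_1M(\B)$ is injective;
\item[\rm(c)] $\pi_1M(\A)$ has no subgroup isomorphic to $\Z^4$.
\end{enumerate}
\end{corollary}

\begin{proof}
The space $D$ is aspherical, and its group is the product of $\Z$ and a free group. This group has no nontrivial perfect subgroup, so (a) and (b) are equivalent by Theorem~\ref{main}. Also (a) implies (c), since $M(\A)$ is a Stein manifold of dimension three.

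Suppose that (b) fails. Then $\A$ is not supersolvable, so $H$ does not contain the modular copoint of $\B$. Decone all the arrangements with respect to a hyperplane of $\CC$. This removes a direct factor $\Z$ from each group, so we must find a copy of $\Z^3$. The base is now a punctured line $C$. In the notation of Theorem~\ref{raise}, the manifold $N$ is a plane and $Z$ is discrete.

The surjection $\pi_1N^\circ\to K$ of free groups is not injective. Since free groups are residually nilpotent, it is then not injective on first homology. Hence $h(z)=h(z')$ for two distinct points $z,z'\in Z$. Both points are zeros of the same affine function $a-b_j$, so $z'=uz$ for some $1\neq u\in\pi_1C$.

Let $\beta\in\pi_1N^\circ\subseteq\pi_1D$ be a meridian of $z$, and let $\tilde u\in\pi_1D$ be a lift of $u$, chosen so that $\tilde u\beta\tilde u^{-1}$ is a meridian of $z'$. The images of $\beta$ and $\tilde u\beta\tilde u^{-1}$ are conjugate in $K$. After multiplying $\tilde u$ by an element of $\pi_1N^\circ$, we may therefore assume that $\tilde u$ and $\beta$ commute in the group of $\B$.

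The normal bundle of $D$ is trivial. Pushing $D$ off $H$ maps $\pi_1D$ into the centralizer of a meridian $\tau$ of $H$ in the group of $\A$. The image of $[\tilde u,\beta]$ lies in the free group of Theorem~\ref{main}(i) and commutes with $\tau$. Since $\tau$ is primitive in homology, it generates its own centralizer in that free group. So the image of $[\tilde u,\beta]$ is a power of $\tau$, and being null-homologous it is trivial.

Thus $\tau$ and the images of $\tilde u$ and $\beta$ commute. They are independent, as one sees by projecting to $\pi_1C$ and then taking linking numbers with $H$ and with the line $y=b_j$. They generate the required copy of $\Z^3$.
\end{proof}

\section{Amalgams over non-modular flats}\label{amalgams}

In a generalized parallel connection, two arrangements are glued along a flat that is modular in one of them. The complement is then the pullback of a bundle \cite{FP}. We now show that the glued arrangement can be $K(\pi,1)$ even when the flat is modular in neither.

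We work with affine arrangements. Let $C$ be the complement of a finite set in $\C$, and let $t_1,\dots,t_n,a,b$ be affine functions. Assume that $a$ and $b$ agree at exactly one point $c\in C$, and that no other two of these functions agree anywhere on $C$. Put $D=C-\{c\}$, and
\[
B'=\{(x,v)\in C\times\C\mid v\neq t_j(x)\text{ for all }j\},\qquad
B=\{(x,v)\in B'\mid v\neq b(x)\}.
\]
The graph of $a$ is an embedding $\iota:D\to B$.

For $e\in\{a,b\}$, let
\[
M_e=\{(x,v,y)\mid (x,v)\in B',\ y\neq v,\ y\neq e(x),\ y\neq t_j(x)\text{ for all }j\}.
\]
This is the complement of a fiber-type arrangement, as one sees by forgetting $v$ first. The projection $M_e\to B'$ is not a bundle, because its fiber loses a puncture where $v=e(x)$. The amalgam of the two arrangements has complement $M_a\times_{B'}M_b$.

\begin{theorem}\label{amalgam}
Suppose that $\iota$ maps the kernel of $\pi_1D\to\pi_1C$ isomorphically onto the kernel of $\pi_1B\to\pi_1B'$. Then $M_a\times_{B'}M_b$ is aspherical.
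\end{theorem}

\begin{proof}
Let $N$ be the universal cover of $C$. As in Theorem~\ref{raise}, trivialize over $N$ so that the functions $t_j$ and $b$ become constants. Then $a$ becomes a map $f:N\to G$, where $G=\C-\{t_1,\dots,t_n\}$, and $b$ is a regular value of $f$. Put
\[
\E=\{(p,y,v,y')\in G^4\mid p\neq y,\ y\neq v,\ v\neq y',\ y'\neq b\}.
\]
Forgetting $p$, $y$ and $v$ in turn exhibits $\E$ as an iterated bundle of punctured planes. So $\E$ is aspherical. The projection $p:\E\to G$ is a bundle over $G-\{b\}$. The covering of $M_a\times_{B'}M_b$ induced by $N\to C$ is the pullback $f^*\E$.

Lift $f$ to a map $h:N\to\widetilde G$ into the universal cover of $G$. Let $Z\subset N$ and $\widetilde Z\subset\widetilde G$ be the preimages of $b$. The kernel of $\pi_1B\to\pi_1B'$ is the kernel of $\pi_1(G-\{b\})\to\pi_1G$. So the hypothesis says that
\[
h:N-Z\to\widetilde G-\widetilde Z
\]
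induces an isomorphism on $\pi_1$. It is therefore a homotopy equivalence. Comparing meridians in first homology, we see that $h$ maps $Z$ bijectively onto $\widetilde Z$.

Choose disjoint disks about the points of $Z$ that $h$ maps diffeomorphically onto disjoint disks about the points of $\widetilde Z$. The map $f^*\E\to\widetilde G\times_G\E$ is a homeomorphism over these disks and over the punctured disks. Over $\widetilde G-\widetilde Z$ it is the pullback of a homotopy equivalence along a bundle. Hence it is a weak homotopy equivalence. Its target is a covering of $\E$, and so is aspherical.
\end{proof}

\section{Examples}\label{examples}

All our examples contain the coordinate hyperplanes, and their other hyperplanes have the form $x_s=\gamma x_t$. We regard the coordinates as the vertices of a graph, and these other hyperplanes as its edges. We begin with a way to rule out modular flats.

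A flat $X$ has a basis of vectors with disjoint supports, which we call its \emph{blocks}. The vertices that lie in no block form its \emph{zero set}. A simple path in the graph implies a relation $x_s=\gamma x_t$ between its ends. It also determines a one-dimensional flat, supported on its vertices. For a set $S$ of vertices, an \emph{$S$-path} is a simple path with distinct ends in $S$ and no other vertex in $S$. A single edge within $S$ counts as an $S$-path.

\begin{lemma}\label{nomod}
Suppose that the graph is connected, and let $X$ be a modular flat of rank at least two. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] All blocks are singletons, and the zero set $S$ has at least two elements. The relation implied by any $S$-path is a hyperplane of the arrangement.
\item[\rm(b)] The zero set is empty, there is exactly one block $S$ that is not a singleton, and $|S|\geq3$. The relation implied by any $S$-path holds on $X$.
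\end{enumerate}
\end{lemma}

\begin{proof}
On a flat, the number of proportionality classes of nonzero coordinate functions equals the dimension. Call the non-singleton blocks of $X$, and its zero set if nonempty, the \emph{parts} of $X$.

If there are two parts, take a shortest path between different parts, and let $Y$ be the line it determines. Passing from $X$ to $X+Y$ raises the dimension by one and the number of classes by two. So $X+Y$ is not a flat, and $X$ must have a single part $S$.

If $S$ is a block, then $|S|\geq3$, since $X$ has rank at least two. The same count then applies to any $S$-path whose relation fails on $X$. This gives (b).

If $S$ is the zero set and $Y$ is the line of an $S$-path, then $X+Y$ is a flat only if the implied relation is one of the hyperplanes. This gives (a).
\end{proof}

Fix $m\geq3$, and let $\mu$ be the group of $m$th roots of unity. Let $\Lambda$ be a nonempty finite union of cosets of $\mu$ in $\C^*$, disjoint from $\mu$. Let $\Omega$ be a proper subset of $\mu$ containing $1$. For $q\geq1$, define the arrangement $\K_q$ in the coordinates $x,z,y_1,\dots,y_q$. It consists of the coordinate hyperplanes and the hyperplanes
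\begin{gather*}
x=cz\quad(c\in\Lambda\cup(\mu-\Omega)),\qquad y_i=y_k\quad(i\neq k),\\
y_i=\zeta x\quad(\zeta\in\mu),\qquad y_i=\lambda z\quad(\lambda\in\Lambda),\qquad y_i=z .
\end{gather*}
The choice of these sets was suggested by Kemperman's critical pairs in abelian groups \cite{K}, although we use none of his results.

\begin{theorem}\label{family}
The arrangement $\K_q$ has rank $q+2$, is $K(\pi,1)$, and has no nontrivial modular flat.
\end{theorem}

\begin{proof}
Write $y=y_1$. Let $H=\{y=z\}$ and $\B=\K_1-\{H\}$. The difference of any two of the forms $0$, $\zeta x$, $\lambda z$ defines a hyperplane of $\B$. So $\{x=z=0\}$ is a modular copoint of $\B$, and $\B$ is supersolvable. In the notation of Section~\ref{addition}, $\K_q=\A_q$.

Let $\mathcal S$ be obtained from $\B$ by deleting the hyperplanes $x=cz$ with $c\in\mu-\Omega$. This arrangement is symmetric in $x$ and $y$, so $\{y=z=0\}$ is also a modular copoint of $\mathcal S$. This copoint lies in $H$, and it remains modular in $\mathcal S\cup\{H\}$. Thus $H$ is compatible with $\mathcal S$. On $H$, the deleted hyperplane $x=cz$ has the same trace as the hyperplane $y=c^{-1}x$ of $\mathcal S$. By Corollary~\ref{comb}, $\K_1$ is $K(\pi,1)$. By Theorem~\ref{raise}, so is every $\K_q$.

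Now let $X$ be a modular flat of rank at least two, and apply Lemma~\ref{nomod}. In case (b), $S$ contains some $y_i$. If $S$ also contains $x$ or $z$, then that vertex is joined to $y_i$ by several edges, and these cannot all hold on $X$. Otherwise the $S$-paths through $x$ imply several different relations between two vertices of $S$. So case (b) does not occur.

In case (a), fix $\lambda\in\Lambda$ and $c\in\mu-\Omega$. We exclude each proper subset $S$ by exhibiting an $S$-path whose relation is not a hyperplane of $\K_q$.
\begin{itemize}
\item Suppose $z\notin S$. If $x,y_i\in S$, use $x=cz$ and $y_i=\lambda z$. If $y_i,y_k\in S$, use $y_i=\lambda z$ and $y_k=c\lambda z$.
\item Suppose $z\in S$ and $x\notin S$. Then some $y_i$ lies in $S$. Use $x=cz$ and $y_i=\zeta x$, where $\zeta\neq1$ and $\zeta c\neq1$.
\item Suppose $x,z\in S$ and some $y_i\notin S$. Use $y_i=z$ and $y_i=x$, which imply $x=z$.
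\end{itemize}
Hence $S$ contains every vertex, and $X=0$.
\end{proof}

For the last example take $\Omega=\{1\}$. Let $\mathcal L$ be the arrangement in the coordinates $x,z,v,y,y'$ consisting of the coordinate hyperplanes and the hyperplanes
\begin{gather*}
x=cz\quad(c\in\Lambda\cup(\mu-\{1\})),\\
w=\lambda z,\quad w=\zeta x\qquad(w\in\{v,y,y'\},\ \lambda\in\Lambda,\ \zeta\in\mu-\{1\}),\\
z=y,\qquad y=v,\qquad v=y',\qquad y'=x .
\end{gather*}
No hyperplane involves both $y$ and $y'$. So $\mathcal L$ is the union of its localizations at the $y$-axis and at the $y'$-axis.

\begin{theorem}\label{glued}
The arrangement $\mathcal L$ is $K(\pi,1)$ and has no nontrivial modular flat.
\end{theorem}

\begin{proof}
Decone by setting $z=1$, and put $\Sigma=\C^*-\Lambda$. We are then in the setting of Section~\ref{amalgams}, with
\[
C=\Sigma-(\mu-\{1\}),\qquad D=\Sigma-\mu,\qquad a=1,\qquad b=x .
\]
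The functions $t_j$ are $0$, the constants $\lambda\in\Lambda$, and the forms $\zeta x$ with $\zeta\in\mu-\{1\}$. To verify the hypothesis of Theorem~\ref{amalgam}, consider
\begin{align*}
B_0&=\{(x,v)\in\Sigma^2\mid v\neq\zeta x\text{ for all }\zeta\in\mu\},\\
B_0'&=\{(x,v)\in\Sigma^2\mid v\neq\zeta x\text{ for all }\zeta\in\mu-\{1\}\}.
\end{align*}
Each of these is a bundle over the aspherical space $\Sigma$ by means of either coordinate. So the kernel $J$ of $\pi_1B_0\to\pi_1B_0'$ can be computed on the fibers of either projection.

The bundles $B$ and $B'$ are the restrictions to $C$ of the projections to $x$. Hence the inclusion $B\subset B_0$ maps the kernel of $\pi_1B\to\pi_1B'$ isomorphically onto $J$. The fibers of the projections to $v$, over the point $v=1$, are $D$ and $C$. Hence $\iota$, followed by the same inclusion, maps the kernel of $\pi_1D\to\pi_1C$ isomorphically onto $J$. Finally, $\iota$ carries the second of these kernels into the first, because the graph of $a$ extends over $C$ in $B'$. The hypothesis of Theorem~\ref{amalgam} follows, so $\mathcal L$ is $K(\pi,1)$.

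For the modular flats we argue as in Theorem~\ref{family}, with $v,y,y'$ in place of the $y_i$. Case (b) and the first two items of case (a) are unchanged. It remains to treat $x,z\in S$. The path $z=y=v=y'=x$ has no chord of the form $w=w'$. If $S$ omitted one of its vertices, some segment of this path would be an $S$-path implying such a chord. Hence $S$ contains every vertex.
\end{proof}

Letting $m$ vary in Theorems~\ref{family} and~\ref{glued} proves Theorem~\ref{exthm}. We end with the case that our method does not reach.

\begin{problem}
Let $\B$ be an arbitrary $K(\pi,1)$ arrangement, and let $H\notin\B$. Suppose that $H\cap M(\B)$ is aspherical and $\pi_1$-injective in $M(\B)$. Must $\B\cup\{H\}$ be $K(\pi,1)$?
\end{problem}

\end{document}
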